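\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
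\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Hypergeometric functions of root systems over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the finite field counterpart of the Heckman--Opdam hypergeometric function with generic spectral parameter. The construction works for every reduced root system, in every characteristic outside a finite set that depends only on the root system. We prove the orthogonality relations, and we show that the $c$-function is a product of Gauss sums. This gives finite field versions of Opdam's summation formula and of Macdonald's evaluation and norm formulas.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What is proved here?}

\sssec{}
Many classical special functions have a counterpart over a finite field $\F_q$. The function $x^s$ becomes a multiplicative character $\chi$, and $\Gamma(s)$ becomes the Gauss sum
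$$g(\chi)=\sum_{x\ne0}\chi(x)\psi(x).$$
For hypergeometric functions of one variable, this theory is due to Greene \cite{Gr} and Katz \cite{Ka}.

Heckman and Opdam \cite{HO} attached hypergeometric functions of several variables to any root system. These include the spherical functions of symmetric spaces and the Jacobi and Jack polynomials. The central facts about them are the orthogonality relations and Opdam's summation formula \cite{Op2}, which expresses the leading coefficient at infinity as a product of gamma factors. For the polynomials one has the evaluation and norm formulas, conjectured by Macdonald and proved in \cite{Op1}; see \cite{Ma2}.

The problem treated here is to find the Heckman--Opdam functions over $\F_q$ and to prove these statements for them. The usual dictionary starts from an Euler integral, or from a series whose coefficients are products of gamma factors. In higher rank the Heckman--Opdam series is not of that kind, and the Euler integrals in the literature concern type $A$ (see \cite{Su}) or special parameters. We use neither.

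\sssec{}\label{sss:notation}
Let $R$ be a reduced root system of rank $r$, with Weyl group $W$, simple roots $\alpha_i$ ($i\in I$) and coroot lattice $Y$. Set
$$T=Y\otimes\Gm,\qquad \pi:T\to A=T/W,\qquad o=\pi(1),$$
and let $j:U\hookrightarrow A$ be the complement of the discriminant. \emph{Throughout, the characteristic $p$ exceeds a bound that depends only on $R$.}

We identify characters of $T(\F_q)$ for varying $q$ by means of the norm maps. They form a group $\widehat T$. For $\lambda\in\widehat T$ and $y\in Y$, we write $\lambda(y)$ for the multiplicative character $\lambda\circ y$.

A \emph{multiplicity} is a $W$-invariant family $\kappa=(\kappa_\alpha)_{\alpha\in R}$ of multiplicative characters. It determines $\rho\in\widehat T$ by $\rho(\alpha_i^\vee)=\kappa_{\alpha_i}$. We say that:
\begin{itemize}
\item $\kappa$ is \emph{non-degenerate} if the finite Hecke algebras of Sect.~\ref{sss:Hecke} are semisimple. For constant $\kappa$, this means that $\kappa=1$ or that $\kappa^d\neq1$ for every degree $d$ of $W$;
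\item $\lambda$ is \emph{generic} if its stabilizer in $W$ is trivial and $\lambda(\alpha^\vee)\ne\kappa_\alpha$ for all $\alpha\in R$.
\end{itemize}

For the rest of the introduction, $\kappa$ is non-degenerate and defined over $\F_q$. The spectral parameters are generic, and their $W$-orbits are stable under $\lambda\mapsto\lambda^q$.

\begin{thm}\label{t:A}
The monodromy representation of the Heckman--Opdam system with parameters $(\lambda,\kappa)$ descends to a lisse $\ell$-adic sheaf $\Phi_\lambda$ of rank $|W|$ on $U_{\F_q}$. When normalized by $\Phi_\lambda(o)=1$, it is pure of weight $0$, and its trace function is independent of $\ell$.
\end{thm}

\sssec{}
In Sect.~\ref{sss:X} we extend the trace functions to a finite set $X\supset U(\F_q)$. It has $O(q^{r-1})$ further elements, which lie over the discriminant, and $|\Phi_\lambda|\le|W|$ on all of it.

\begin{thm}\label{t:B}
Write $\lambda^q=v\lambda$ with $v\in W$. Then
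$$\sum_{\xi\in X}\Phi_\lambda(\xi)\,\overline{\Phi_{\lambda'}(\xi)}=
\begin{cases}\det(q-v\mid Y)&\text{if }\lambda'\in W\lambda,\\0&\text{otherwise.}\end{cases}$$
\end{thm}

\sssec{}
Our main result is the counterpart of Opdam's summation formula. For $\lambda$ defined over $\F_q$, set
$$\tilde c(\lambda)=\prod_{\alpha>0}\frac{g(\lambda(\alpha^\vee))}{g(\lambda(\alpha^\vee)\kappa_\alpha)},\qquad c(\lambda)=\frac{\tilde c(\lambda)}{\tilde c(\rho)}.$$
Let $\Phi_\lambda^\infty$ be the sheaf on $T$ that describes $\Phi_\lambda$ as all the positive roots tend to infinity (Sect.~\ref{sss:asympt}).

\begin{thm}\label{t:C}
If $\lambda$ is defined over $\F_q$, then for $t\in T(\F_q)$,
$$\Phi^\infty_\lambda(t)=\sum_{w\in W}c(w\lambda)\cdot(w\lambda\cdot\rho^{-1})(t).$$
\end{thm}

\ssec{Macdonald's formulas}

\sssec{}
Let $\lambda$ be defined over $\F_q$. By Theorem~\ref{t:C}, the function $P_\lambda=\Phi_\lambda/c(\lambda)$ is the one whose term $\lambda\rho^{-1}$ at infinity has coefficient $1$. It plays the role of the monic Jacobi polynomial. Put $\lambda^*=w_0\lambda^{-1}$, let $\phi$ be the quadratic character, and define the weight function on $U(\F_q)$ by
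$$\delta=\prod_{O\in R/W}(\phi\kappa_O)(\Delta_O),\qquad \Delta_O=\prod_{\alpha\in O,\ \alpha>0}(\alpha-2+\alpha^{-1}).$$

\begin{cor}\label{c:Mac}
We have $P_\lambda(o)=\tilde c(\rho)/\tilde c(\lambda)$, and on $U(\F_q)$,
$$\delta\cdot P_\lambda\cdot P_{\lambda^*}=|\Phi_\lambda|^2\cdot\prod_{\alpha>0}\kappa_\alpha(-1)\,
\frac{g(\lambda(\alpha^\vee)\kappa_\alpha)\,g(\lambda(\alpha^\vee)\kappa_\alpha^{-1})}{g(\lambda(\alpha^\vee))^2}.$$
\end{cor}

The first identity is the evaluation formula. The second one is the norm formula, since by Theorem~\ref{t:B} the sum of $|\Phi_\lambda|^2$ over $X$ is $(q-1)^r$.

\begin{rem}
In rank one, Theorem~\ref{t:C} is a form of Greene's analogue of the Gauss summation \cite{Gr}; see also \cite{FLRST,Ot}. Orthogonality relations in one variable appear in \cite{Ko,Kab}.

Finite field analogues of the root system identities were proposed by Evans \cite{Ev1}. The Selberg sum was evaluated in \cite{An,Ev2}, and the Macdonald--Mehta sum in \cite{DL}. These results concern sums of the weight function alone. For the special functions themselves, the closest work we know is \cite{Ev3}, on Jack polynomials in two variables, which is a rank one situation.
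\end{rem}

\begin{rem}
We do not make the bound on $p$ explicit. We also do not treat the $O(q^{r-1})$ non-generic parameters, so Theorem~\ref{t:B} gives an orthogonal system and not a basis.
\end{rem}

\ssec{The ideas of the proofs}

\sssec{}
For fixed $(\lambda,\kappa)$, the existence of the sheaf for almost all $p$ is formal. We need one bound on $p$ for all $(\lambda,\kappa)$. To get it, we join $(\lambda,\kappa)$ to $(1,1)$ by congruences modulo various primes $\ell$, and we change $\ell$ by counting companions. The counting argument is that of Esnault and Groechenig \cite{EG}. The alternation of congruences with changes of the prime is familiar from \cite{KW}.

\sssec{}
Theorem~\ref{t:C} compares the Frobenius at $o$ with the Frobenius at infinity. The determinants of the Frobenius on the isotypic components of $\Phi_\lambda$ near $o$, taken modulo roots of unity, form a class function on $W$. We show that its dependence on $\lambda$ is concentrated on the identity and the reflections. This reduces the formula to rank one. The inputs are the vanishing of Ext groups between Hecke modules and T.~Saito's formula \cite{Sa} for the determinant of cohomology.

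What remains is a root of unity and a constant that depends on $\kappa$. We remove both by congruences, with the help of the support theorem of \cite{CS}.

\ssec{Plan of the paper}

\sssec{}
Sect.~\ref{s:setup} contains the definitions and the sheaf-theoretic statements. Theorem~\ref{t:A} is proved in Sect.~\ref{s:A}, and Theorem~\ref{t:B} in Sect.~\ref{s:B}.

\sssec{}
In Sect.~\ref{s:C} we deduce Theorem~\ref{t:C} from a weak form of it, Theorem~\ref{t:weak}. The weak form is proved in Sect.~\ref{s:weak}.

\section{Hecke sheaves}\label{s:setup}

Here we recall how modules over the affine Hecke algebra give local systems on $U(\CC)$, and we formulate their descent to characteristic $p$.

\ssec{The affine Hecke algebra}

\sssec{}
Fix an embedding $\Qb\subset\CC$ and a place of $\Qb$ over $p$, with residue field $k=\overline\F_p$. The letter $\iota$ denotes an embedding $\Qb\to\Ql$, for some $\ell\ne p$.

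Let $\cL_\mu$ be the Kummer sheaf with trace function $\mu$. Its monodromy identifies $\widehat T$ with the group of homomorphisms $Y\to\Qb^\times$ of finite order prime to $p$. In the same way we regard each $\kappa_\alpha$ as a root of unity, and $\kappa$ as a point of $\Gm^{R/W}(\Qb)$.

\sssec{}\label{sss:Hecke}
Let $W_a=Y\rtimes W$, with simple reflections $S\supset I$. The quotient $T_c/W\subset A(\CC)$ of the compact torus is the closed alcove. Its faces correspond to the subsets $J\subset S$ with $W_J$ finite.

The group $\Pi=\pi_1(U(\CC))$ is the Artin group of $W_a$, with generators the meridians $T_s$, $s\in S$. The local fundamental group at a point of the face $J$ is generated by the $T_s$ with $s\in J$; see \cite{vdL}. Let $\kappa_s$ be the value of $\kappa$ on the direction of the wall $s$, and put
\begin{equation}\label{e:Hecke}
H=\Qb[\Pi]\big/\big((T_s-1)(T_s+\kappa_s^{-1}),\ s\in S\big).
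\end{equation}
Let $H_J$ be the subalgebra generated by the $T_s$ with $s\in J$. Non-degeneracy of $\kappa$ means that $H_J$ is semisimple for every face $J$.

The \emph{strata} of $A$ are the connected components of the loci on which the stabilizer in $W$ has a given conjugacy class. Each stratum contains an open face of the alcove.

\sssec{}\label{sss:Levi}
For $L\subset I$, let $R_L$ be the corresponding root subsystem, and let $Y_L,T_L,U_L$ be attached to it as in Sect.~\ref{sss:notation}. Put $A^L=T/W_L$, and let $U^L\supset U_L$ be the locus where no root of $R_L$ equals $1$. The set
\begin{equation}\label{e:region}
\{t\in T(\CC):\ |\alpha(t)|>1\text{ for all }\alpha\in R^+\setminus R_L\}/W_L
\end{equation}
is open both in $A^L(\CC)$ and in $A(\CC)$. Its intersection with $U$ is homotopy equivalent to $U^L(\CC)$. This gives the parabolic subalgebra $H^L\subset H$, generated by $H_L$ and $Y=\pi_1(U^\emptyset(\CC))$.

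\sssec{}
We use the following facts; see \cite{Lu,Kat}. Multiplication identifies $H$ with the tensor product of $\Qb[Y]$ and $H_I$, in either order. This holds already over $\Z[\kappa^{\pm1}]$.

Call $\lambda$ an \emph{exponent} of a module if $\lambda\rho^{-1}$ is an eigencharacter of $Y$ on it. The center of $H^L$ separates the $W_L$-orbits of exponents.

The principal series $I(\lambda)=H\otimes_{\Qb[Y]}\lambda\rho^{-1}$ has exponents $w\lambda$, $w\in W$. Every simple module with exponent $\lambda$ is a quotient of it. If $\lambda$ is generic, then $I(\lambda)$ is simple and depends only on $W\lambda$. In that case it is the monodromy representation of the system of \cite{HO}.

For non-degenerate $\kappa$, the restriction of $I(\lambda)$ to $H_J$ does not depend on $\lambda$, because $\lambda$ varies in a connected family.

\ssec{Reduction modulo \texorpdfstring{$p$}{p}}

\sssec{}\label{sss:sp}
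In the course of the paper we choose finitely many integers, blow-ups and normal crossing compactifications, all depending only on $R$. The assumption on $p$ is that it divides neither $|W|$ nor these integers, and that the geometric data have good reduction.

We can then use the standard properties of tame specialization (\cite[XIII]{SGA1}, \cite{Il}):
\begin{itemize}
\item There is a surjection $\widehat\Pi\to\pi_1^{\rm tame}(U_k)$. Its kernel $K$ has no non-trivial finite quotient of order prime to $p$.
\item For a tame lisse sheaf on $U_k$, its direct image under $j_*$ is lisse and tame on each stratum. The stalks, local monodromies and compactly supported cohomology of this direct image agree with those in characteristic $0$.
\end{itemize}
Here and below $j_*$ is the non-derived direct image. By the first property, if $K$ acts through a pro-$\ell$ group, then it acts trivially.

A \emph{Hecke sheaf} is a tame lisse sheaf on $U_k$ on which $\Pi$ satisfies the relations \eqref{e:Hecke}. We use the same letter for the sheaf and for the module.

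\sssec{}\label{sss:asympt}
For each $L$, fix a dominant $y_L\in Y$ with stabilizer $W_L$. Let $M$ be a Hecke sheaf with a Weil structure. Pull it back along $(t,s)\mapsto t\cdot y_L(s)$, and take nearby cycles at $s=\infty$, using the coordinate $1/s$.

The result is a Weil sheaf $M^L$ on $U^L$, which corresponds to the restriction of $M$ to $H^L$. Since the discriminant is locally a product along $s=\infty$, this operation commutes with $j_*$. We write $M^\infty=M^\emptyset$. By tameness, $M^\infty$ can also be computed from $M^L$.

\ssec{The sheaves \texorpdfstring{$\Phi_\lambda$}{Phi}}

\sssec{}
Theorem~\ref{t:A} is the combination of the next two statements, whose proofs occupy Sect.~\ref{s:A}.

\begin{thm}\label{t:descent}
Let $\kappa$ be any multiplicity, and let $M$ be a simple $H$-module with exponents in $\widehat T$. Then $M\otimes_\iota\Ql$ is a Hecke sheaf for every $\iota$. It admits a Weil structure over some finite field.
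\end{thm}

\begin{prop}\label{p:Phi}
Let $\kappa=\kappa^q$ be non-degenerate, and let $\lambda$ be generic with $\lambda^q\in W\lambda$.

{\rm(a)} The stalk of $j_*I(\lambda)$ at $o$ is a line. There is a unique Weil structure $\Phi_\lambda$ on $I(\lambda)$ over $\F_q$ for which the Frobenius acts trivially on this line.

{\rm(b)} The sheaf $\Phi_\lambda$ is pure of weight $0$. As $\iota$ varies, these sheaves form a compatible system.
\end{prop}

\sssec{}\label{sss:X}
We now define the set $X$. Let $x\in A(\F_q)$. The local fundamental group at $x$ acts semisimply on $\Phi_\lambda$, and the isomorphism class of this action does not depend on $\lambda$. If $E$ runs over its simple constituents, then
\begin{equation}\label{e:stalk}
\big(j_*\Hom(\Phi_{\lambda'},\Phi_\lambda)\big)_x=\bigoplus_E\Hom(E,\Phi_\lambda)\otimes\Hom(E,\Phi_{\lambda'})^*.
\end{equation}
This stalk has weights $\le0$ by \cite[1.8.9]{De2}. So does its dual, which is obtained by exchanging $\lambda$ and $\lambda'$. Hence it is pure of weight $0$.

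Let $X$ be the set of pairs $(x,E)$ with $E$ stable under the Frobenius. By the above, we can give each such $E$ a Weil structure for which $\Hom(E,\Phi_\lambda)$ is pure of weight $0$ for all $\lambda$. For $x\in U$ we take the trivial one. Set
$$\Phi_\lambda(x,E)=\Tr(\Fr_x,\Hom(E,\Phi_\lambda)).$$
The trace of the Frobenius on \eqref{e:stalk} is then $\sum_E\Phi_\lambda(x,E)\overline{\Phi_{\lambda'}(x,E)}$.

\sssec{Proof of Corollary~\ref{c:Mac}}
We grant Theorem~\ref{t:C}. The first identity is immediate.

Regard $\delta$ as a sheaf of rank one. Then $T_s$ acts on it by $-\kappa_s$, and $\delta^\infty=\cL_{\rho^2}$. Hence $\Phi_\lambda^\vee\otimes\delta^{-1}$ is a simple Hecke sheaf with exponent $\lambda^{-1}$, and the coefficient of that exponent at infinity is $c(\lambda)^{-1}$. Therefore
$$c(\lambda)\,c(\lambda^{-1})\,\overline{\Phi_\lambda}=\delta\cdot\Phi_{\lambda^{-1}}.$$
Now use $\Phi_{\lambda^{-1}}=\Phi_{\lambda^*}$, $c(\lambda^*)=c(\lambda)$, and $g(\chi)g(\chi^{-1})=\chi(-1)q$ for $\chi\ne1$. \qed

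\section{Proof of Theorem \ref{t:A}}\label{s:A}

We first show that the property of descending to $U_k$ can be moved from one prime $\ell$ to another. We then use congruences.

\ssec{Changing the prime}

\sssec{}\label{sss:comp}
Consider an irreducible lisse $\Ql$-sheaf with determinant of finite order, on a smooth variety over a finite field. It is pure of weight $0$, and it has a companion for every $\iota'$ (\cite{La,De3,Dr}).

On a curve, companions have the same Frobenius-semisimple local Weil--Deligne representations (\cite[9.8]{De1}, \cite[1.8.4]{De2}). Tameness can be tested on curves \cite{KS}, so a companion of a tame sheaf is tame.

\sssec{}
Let $n$ be prime to $p$, and suppose that $\kappa^n=1$. Let $\Sigma$ be the set of simple $H$-modules whose exponents have order dividing $n$. Each of them is a quotient of one of finitely many $I(\lambda)$. So $\Sigma$ is finite, and its elements have $\Pi$-stable $\ell$-adic lattices. Let $\Sigma_\iota\subset\Sigma$ consist of those on which $K$ acts trivially.

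\begin{lem}\label{l:count}
The elements of $\Sigma_\iota$ have Weil structures over some finite field. The cardinality of $\Sigma_\iota$ does not depend on $\iota$.
\end{lem}

\begin{proof}
The set $\Sigma_\iota$ consists of the irreducible tame lisse sheaves on $U_k$ that satisfy two conditions:
\begin{itemize}
\item the relation \eqref{e:Hecke} holds on a curve transversal to each component of the discriminant;
\item for regular dominant $y$, the eigenvalues of the monodromy at $\infty$ on the curve $s\mapsto\pi(y(s))$ are $n$-th roots of unity.
\end{itemize}
For $q\equiv1$ modulo $2n$, the Frobenius preserves these conditions, so it permutes $\Sigma_\iota$. After enlarging $q$, every element of $\Sigma_\iota$ comes from a sheaf on $U_{\F_q}$ with determinant of finite order.

By Sect.~\ref{sss:comp}, the $\iota'$-companions of these sheaves are tame and satisfy the same two conditions. Over every finite extension of $\F_q$ they remain irreducible and pairwise non-isomorphic. Since their determinants have finite order, the same is true over $k$. Thus $|\Sigma_\iota|\le|\Sigma_{\iota'}|$, and we conclude by symmetry.
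\end{proof}

\ssec{Proof of Theorem \ref{t:descent}}

\sssec{}
We show by induction on $n$ that $\Sigma_\iota=\Sigma$, for all $\iota$ and all $\kappa$ with $\kappa^n=1$. For $n=1$ the modules in question factor through $W$, and $\pi$ is a tame \'etale covering over $U_k$.

\sssec{}
Let $n>1$. By Lemma~\ref{l:count} it suffices to treat one $\iota$, and we choose it with $\ell\mid n$. Suppose that $\lambda^n=1$, and let $(\lambda',\kappa')$ be the prime-to-$\ell$ part of $(\lambda,\kappa)$.

The principal series for $(\lambda,\kappa)$ and $(\lambda',\kappa')$ are defined over $\Zl$ and have the same reduction. By induction, $K$ acts trivially on the composition factors of the second one. Hence it acts on the first one through a pro-$\ell$ group, and therefore trivially. \qed

\ssec{Proof of Proposition \ref{p:Phi}}

\sssec{}
The stalk at $o$ is the space of invariants of the $T_s$, $s\in I$. It is a line, because $I(\lambda)$ is the regular representation of the semisimple algebra $H_I$.

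The Frobenius pullback of $I(\lambda)$ is a simple Hecke sheaf with the same exponents, so it is isomorphic to $I(\lambda)$. This proves (a).

\sssec{}
Let $M$ be a twist of $\Phi_\lambda$ with determinant of finite order. By semisimplicity, the stalks at $o$ of $j_*M$ and $j_*M^\vee$ are dual. Both have weights $\le0$, so the eigenvalue $e$ of the Frobenius on $(j_*M)_o$ has weight $0$. Hence $\Phi_\lambda$ is pure of weight $0$.

A companion $M'$ of $M$ is a simple Hecke sheaf. Every regular dominant $y\in Y$ has the same trace on $M$ and on $M'$, so the two have the same exponents. It remains to see that they have the same eigenvalue $e$.

\sssec{}
Blow up $T$ at $1$ and divide by $W$. Let $D$ be a dense open subset of the exceptional divisor, along which the quotient is smooth and the discriminant has no other component. The fundamental group of a punctured neighborhood of $D$ maps onto the local fundamental group at $o$.

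Hence $(j_*M)_o$ is the geometrically constant part of the sheaf of inertia invariants of $M$ along $D$. That sheaf is lisse and geometrically semisimple. Applying Sect.~\ref{sss:comp} to curves transversal to $D$, we see that it is compatible with the corresponding sheaf for $M'$. A companion of a geometrically constant sheaf is geometrically constant, so the geometrically constant parts match. \qed

\section{Proof of Theorem \ref{t:B}}\label{s:B}

In this section $\kappa$ is non-degenerate. We compute the cohomology of the sheaves $j_*\Hom(M',M)$ in terms of Ext groups over Hecke algebras.

\ssec{Cohomology and Ext groups}

\sssec{}
Let $M',M$ be $H^L$-modules, with $M'$ finite-dimensional. Denote by $\cE(M',M)$ the direct image of the local system $\Hom(M',M)$ under $U^L(\CC)\hookrightarrow A^L(\CC)$.

Since the algebras $H_J$ are semisimple, $\cE(M',M)$ is exact in $M$. So there is a natural map
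$$\Ext^*_{H^L}(M',M)\to H^*(A^L,\cE(M',M)),$$
compatible with products and with restriction to smaller $L$.

\begin{lem}\label{l:Ext}
The induced map $\Ext^*_{H^L}(M',M)\to H^*(T_c/W_L,\cE(M',M))$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose first that $L=I$ and that $R$ is irreducible. The cellular complex of the alcove with coefficients in $\cE(M',M)$ is $\bigoplus_J\Hom_{H_J}(M',M)$. The modules $H\otimes_{H_J}M'$ are projective. It is therefore enough to show that $\bigoplus_JH\otimes_{H_J}M'$ is a resolution of $M'$. This is the resolution of \cite{OS}, and we recall the argument.

The module $H\otimes_{H_J}M'$ is the sum of the $T_x\otimes M'$, over the $x\in W_a$ that are minimal in $xW_J$. Filter by the length of $x$. The graded piece for $x$ involves the faces $J\subset\{s:xs>x\}$. For $x\ne1$ the latter is a non-empty proper subset of $S$, so the piece is acyclic. For $x=1$ we get the chain complex of the alcove with coefficients in $M'$.

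For reducible $R$, take the tensor product of these complexes. In general, $H^L$ is the crossed product of the affine Hecke algebra of $R_L$ with $\Omega=Y/Y_L$. The space $T_c/W_L$ is the quotient, by a free action of $\Omega$, of the product of the alcove of $R_L$ with a vector space. We conclude by the Hochschild--Serre spectral sequence.
\end{proof}

\begin{cor}\label{c:van}
Let $M',M$ be finite-dimensional. If no exponent of $M'$ is $W_L$-conjugate to an exponent of $M$, then $R\Gamma_c(A^L,\cE(M',M))=0$.
\end{cor}

\begin{proof}
The map $m=\log|\cdot|:A^L(\CC)\to Y_\R/W_L$ is proper. Its fiber over a point with stabilizer $W_{L'}$ is a translate of $T_c/W_{L'}$. By Sect.~\ref{sss:Levi} and Lemma~\ref{l:Ext}, the stalk of $Rm_*\cE(M',M)$ at this point is $\Ext^*_{H^{L'}}(M',M)$. It vanishes, because the center of $H^{L'}$ acts on the two modules with disjoint spectra.
\end{proof}

\ssec{The trace of the Frobenius}

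\sssec{}
By Sect.~\ref{sss:X} and the trace formula, the sum in Theorem~\ref{t:B} is the trace of the Frobenius on $R\Gamma_c(A_k,j_*\Hom(\Phi_{\lambda'},\Phi_\lambda))$. If $\lambda'\notin W\lambda$, it vanishes by Corollary~\ref{c:van}. It remains to treat $\cE=j_*\End(M)$ for $M=\Phi_\lambda$.

\sssec{}
The action of $Y$ on $M$ is semisimple and multiplicity-free. Put $V=\Hom(Y,\Ql)$. Frobenius reciprocity gives $\Ext^*_H(M,M)=\Lambda^*V$.

The restriction of $M$ to $H^L$ is a sum of principal series with distinct central characters, one for each $W_L$-orbit in $W\lambda$. Frobenius reciprocity again gives
$$\Ext^*_{H^L}(M,M)=\End_{H^L}(M)\otimes\Lambda^*V.$$
Hence $R^bm_*\cE=m_*\cE\otimes\Lambda^bV$. Moreover, $m_*\cE$ is the direct image of the constant sheaf under $Y_\R\to Y_\R/W$, so its compactly supported cohomology is a line in degree $r$.

It follows that $H_c^*(A,\cE)$ is free of rank one over $\Lambda^*V$. As $M$ is simple, $H_c^{2r}(A_k,\cE)=\Ql(-r)$. The cup product therefore identifies
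$$H_c^{2r-b}(A_k,\cE)\simeq(\Lambda^bV)^*(-r).$$

\sssec{}
Self-extensions of $M$ are Hecke sheaves, by Sect.~\ref{sss:sp}. Passing to $M^\infty$ embeds $V$ into
$$H^1(T_k,\End(M^\infty))=\bigoplus_{w\in W}V(-1)$$
by $\xi\mapsto(w\xi)_w$. On the target, the Frobenius multiplies by $q$ and permutes the summands as it permutes the exponents. So it acts on $V$ by $qv^{\pm1}$. The trace is $q^r\det(1-q^{-1}v^{\mp1})=\det(q-v)$. \qed

\section{Proof of Theorem \ref{t:C}}\label{s:C}

We now state a weak form of Theorem~\ref{t:C} and show that it implies the exact formula.

\ssec{The weak form}

\sssec{}\label{sss:u}
Let $\kappa$ be non-degenerate and $\lambda$ generic, both defined over $\F_q$. Then $\Phi_\lambda^\infty$ is a sum of constant twists of the sheaves $\cL_{w\lambda\cdot\rho^{-1}}$. Let $\gamma(\lambda)$ be the coefficient of $\cL_{\lambda\rho^{-1}}$, and put
$$u_q(\lambda,\kappa)=\gamma(\lambda)/c(\lambda).$$
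Since $\Phi_{w\lambda}=\Phi_\lambda$, we have to prove that $u_q=1$. By the Hasse--Davenport lifting relation, $u_{q^n}=u_q^n$.

\begin{lem}\label{l:u}
The number $u_q(\lambda,\kappa)$ is algebraic, independent of $\iota$, and of absolute value $1$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{p:Phi}(b) and Sect.~\ref{sss:comp} to the curves $s\mapsto t\cdot y_\emptyset(s)$. We find that $\Phi^\infty_\lambda(t)$ is algebraic and independent of $\iota$. Hence so is $\gamma(\lambda)$. The monodromy at $s=\infty$ is finite, so $\gamma(\lambda)$ has weight $0$.

Genericity gives $|\tilde c(\lambda)|=1$. To treat $\tilde c(\rho)$, recall from \cite{Ma1} that the Poincar\'e polynomial of $W$, as a function of $\kappa$, equals
$$\prod_{\alpha>0}\frac{1-\rho(\alpha^\vee)\kappa_\alpha}{1-\rho(\alpha^\vee)}.$$
It does not vanish at our $\kappa$, because $H_I$ is semisimple. Restrict it to the line $z\kappa$ and compare the orders of vanishing at $z=1$. We see that the trivial character occurs equally often in the numerator and the denominator of $\tilde c(\rho)$.
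\end{proof}

\begin{thm}\label{t:weak}
There exist an integer $N\geq 1$, a finite set $\cY\subset Y\setminus0$ and a dense Zariski open subset $\cO\subset\Gm^{R/W}$, all depending only on $R$, with the following properties.

Let $\kappa\in\cO$, and let $\langle\kappa\rangle$ be the group generated by the $\kappa_\alpha$. Call $\lambda$ \emph{very generic} if $\lambda(y)^N\notin\langle\kappa\rangle$ for all $y\in\cY$. Then $\kappa$ is non-degenerate, and every very generic $\lambda$ is generic. For very generic $\lambda$ and $\lambda'$, the ratio $u_q(\lambda,\kappa)/u_q(\lambda',\kappa)$ is a root of unity.
\end{thm}

We assume this theorem until Sect.~\ref{s:weak}.

\ssec{Interpolation}

\sssec{}
The pairs $(\lambda,\kappa)$ defined over $\F_q$ are the characters of the finite group $G=T(\F_q)\times(\F_q^\times)^{R/W}$.

\begin{prop}\label{p:interp}
For every $\iota$ there is a unit of $\Zl[G]$ whose values $u^\iota_q(\lambda,\kappa)$ satisfy:

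{\rm(a)} $u_q^\iota(\lambda,\kappa)=\iota(u_q(\lambda,\kappa))$ if $\kappa$ is non-degenerate and $\lambda$ is generic;

{\rm(b)} $u_q^\iota(\lambda,1)=1$ for all $\lambda$, and $u_q^\iota(\rho,\kappa)=1$ for all $\kappa$.
\end{prop}

In particular, two characters of $G$ that differ by a character of $\ell$-power order give congruent values of $u_q^\iota$.

\begin{proof}
The Gauss sums in $c(\lambda)$ are the values of units of $\Zl[G]$. So we only have to interpolate $\gamma$.

Let $\Lambda=\Z_\ell[G]$, let $(\lambda,\kappa)$ be the universal character, and put $\mu=\lambda\rho^{-1}$. Consider the Hecke sheaves of finitely generated $\Lambda$-modules on which
\begin{equation}\label{e:bound}
(y^{q-1}-1)^{|W|}=0\quad\text{for }y=\alpha_i^\vee,\ i\in I.
\end{equation}
The Frobenius raises local monodromies to the power $q$, and $(-\kappa_s)^q=-\kappa_s$. Hence it preserves this category.

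Let $P$ be the largest quotient of $H\otimes_{H_I}\Lambda$ that satisfies \eqref{e:bound}, where each $T_s$ acts on $\Lambda$ by $1$. It is generated over $\Lambda[Y]$ by the vector $e=1\otimes1$, so it is finite over $\Lambda$. Over $\overline\F_\ell$, its simple subquotients occur in reductions of principal series. By Theorem~\ref{t:descent}, $K$ acts on $P$ through a pro-$\ell$ group. Thus $P$ is a Hecke sheaf.

On our category, $(P,e)$ corepresents the functor $M\mapsto(j_*M)_o$. So $P$ has a unique Weil structure that fixes $e$.

Consider the largest quotient of $P^\infty$ on which $Y$ acts by $\mu$. It is generated by $e$, and it is free of rank one over $\Lambda$. Indeed, the coinduced module $\Hom_{\Lambda[Y]}(H,\mu)$ satisfies \eqref{e:bound}, and it contains a vector fixed by the $T_s$, $s\in I$, whose value at $1\in H$ is $1$. Thus the quotient in question is the twist of $\cL_\mu$ by a unit $\gamma\in\Lambda^\times$.

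Now specialize $(\lambda,\kappa)$. Let $M$ be a Hecke sheaf satisfying \eqref{e:bound}, with a Weil structure and a Frobenius-fixed vector in $(j_*M)_o$. This vector gives a map of Weil sheaves $P\to M$. Suppose that $M^\infty$ maps to the twist of $\cL_\mu$ by a scalar $a$, and that the composite from $P^\infty$ is non-zero. Then $\gamma$ specializes to $a$.

Taking $M=\Phi_\lambda$ gives (a). For (b), take $M=\pi_*\cL_\lambda$ when $\kappa=1$, and $M=\Ql$ when $\lambda=\rho$. In both cases $a=1=c(\lambda)$.
\end{proof}

\ssec{Removing the root of unity}

\sssec{}
Let $\kappa\in\cO$. Let $\ell_1\ne p$ be a prime that divides neither $N$ nor the order of $\kappa$. Let $\chi\in\widehat T$ have order $\ell_1$, with $\chi(y)\ne1$ for all $y\in\cY$. Such a $\chi$ exists when $\ell_1$ is large. Then $\chi\eta$ is very generic for every $\eta$ of order prime to $\ell_1$.

\begin{lem}\label{l:const}
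Suppose that $\kappa,\chi,\eta$ are defined over $\F_q$, and that $\eta$ has order prime to $\ell_1$. Then $u_q(\chi\eta,\kappa)=u_q(\chi,\kappa)$.
\end{lem}

\begin{proof}
Let $T'$ be the prime-to-$\ell_1$ part of $T(\F_q)$, and expand
$$\frac{u_q(\chi\eta,\kappa)}{u_q(\chi,\kappa)}=\sum_{t\in T'}a_t\,\eta(t).$$
By Theorem~\ref{t:weak}, the left side is a root of unity for every $\eta$. Hence $\sum|a_t|^2=1$ in every complex embedding. The $a_t$ are integral away from $p$ by Proposition~\ref{p:interp}, and at $p$ because $p\nmid|T'|$. So only one of them is non-zero, as in Higman's theorem on torsion units \cite{Hi}. That is,
$$u_q(\chi\eta,\kappa)=u_q(\chi,\kappa)\cdot\eta(t_\kappa)\quad\text{for some }t_\kappa\in T'.$$

We need to show that $t_\kappa=1$. Let $\ell_0\neq\ell_1$ be a large prime. There is a multiplicity $\kappa_0$ of order $\ell_0$ such that $\kappa_0\kappa^i\in\cO$ for all $i$, since a fixed non-zero polynomial cannot vanish at all points of order $\ell_0$.

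Assume first that $\ell_0\mid q-1$. Consider the chain
$$\kappa,\quad\kappa\kappa_0,\quad\dots,\quad\kappa_0,\quad1,$$
in which the primary components of $\kappa$ are removed one at a time. All its terms except the last lie in $\cO$. Two neighbors differ by a character of $\ell$-power order, for some $\ell\ne p$. By Proposition~\ref{p:interp} they give the same element of $\overline\F_\ell[T']$, hence the same $t$. The last term gives the element $1$. Thus $t_\kappa=1$.

In general, let $m$ be a large prime. Then $q^m-1$ has a prime factor $\ell_0>m$. The case already treated, applied over $\F_{q^m}$, gives $\eta(t_\kappa)^m=1$ for all $\eta$. Using two values of $m$, we obtain $t_\kappa=1$.
\end{proof}

\ssec{Removing the constant}

\sssec{}
We use \cite[Theorem 1]{CS}. Let $x,u$ be non-zero elements of a number field. Suppose that for almost all primes $\mathfrak l$ and all $n\ge1$, the congruence $x^n\equiv1$ modulo $\mathfrak l$ implies $u^n\equiv1$ modulo $\mathfrak l$. Then $u$ is a power of $x$.

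We apply this to $x=q$ and $u=u_q(\lambda,\kappa)$. Since $|u|=1$, it will follow that $u=1$. So let $\ell$ be a large prime, let $\ell\mid q^n-1$, and let $\iota$ be any embedding into $\Ql$.

\sssec{}
Suppose first that $\kappa\in\cO$. Choose $\chi$ as above, with $\ell_1=\ell$. By Proposition~\ref{p:interp} and Lemma~\ref{l:const},
$$\iota(u)^n=u^\iota_{q^n}(\lambda,\kappa)\equiv u^\iota_{q^n}(\chi\lambda,\kappa)=u^\iota_{q^n}(\chi\rho,\kappa)\equiv u^\iota_{q^n}(\rho,\kappa)=1.$$
This proves Theorem~\ref{t:C} for $\kappa\in\cO$.

\sssec{}
Now let $\kappa$ be any non-degenerate multiplicity. Since $\ell$ is large, there is a $\kappa_0$ of order $\ell$ such that $\kappa\kappa_0\in\cO$ and $\lambda$ is generic for $\kappa\kappa_0$. By the previous case,
$$\iota(u)^n\equiv u^\iota_{q^n}(\lambda,\kappa\kappa_0)=1.$$
This completes the deduction of Theorem~\ref{t:C}. \qed

\section{Proof of Theorem \ref{t:weak}}\label{s:weak}

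In this section we work modulo roots of unity, so the finite field may be enlarged freely.

The set $\cY$ will be $W$-stable, and we will add elements to it finitely many times. To begin with, it contains the coroots. For each $L$ and each $w\ne1$ in $W_L$, it also contains a non-zero element of $(w-1)Y_L$. Then, for very generic $\lambda$, every $w\lambda|_{Y_L}$ is generic for $R_L$.

\ssec{Test modules}

\sssec{}
For non-degenerate $\kappa$, the Tits deformation theorem identifies the Grothendieck groups of $H_J$ and $W_J$, compatibly with restriction. A finite-dimensional $H$-module $M$ thus gives a compatible system of characters of the groups $W_J$. Equivalently, it gives a class function $\chi_M$ on the set of elements of finite order in $W_a$.

A \emph{test module} is a simple $H$-module all of whose exponents $\nu$ satisfy $\nu(y)^N\in\langle\kappa\rangle$ for every $y\in Y$.

\begin{lem}\label{l:test}
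One can choose $N$ and $\cO$ so that, for $\kappa\in\cO$, the $\chi_M$ of the test modules span the space of all such class functions.
\end{lem}

\begin{proof}
By taking tensor products, we may assume that $R$ is irreducible. First let the values of $\kappa$ on the $W$-orbits be algebraically independent positive real numbers. For positive parameters, the $\chi_M$ of all simple complex modules span; see \cite[Theorem 2.3.1 and Sect.~4]{So}, and compare \cite[Theorem 1.1]{CH}.

Let $\mathcal G\subset\CC^\times$ be the group of elements having a power in $\langle\kappa\rangle$. The exponents of a simple module $M$ define a $W$-orbit in the $\Q$-vector space $\Hom(Y,\CC^\times/\mathcal G)$. This orbit contains a point $\nu$ whose stabilizer is some $W_L$. By \cite[Sect.~8]{Lu}, $M$ is induced from an $H^L$-module $M_1$ whose exponents all map to $\nu$.

Lift $\nu$ to a character of $Y/Y_L$, and twist $M_1$ by its inverse. The characters of $Y/Y_L$ form a connected torus, so this does not change the class function of the induced module. Hence we obtain a finite spanning set of modules whose exponents take values in $\mathcal G$.

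Their composition factors are defined over a finite extension of $\Qb(\kappa)$. Spread them out over a finite cover of a dense open set $\cO$ of non-degenerate multiplicities. The composition factors of the specializations are then test modules, for a suitable $N$.
\end{proof}

\sssec{}
We choose $N$ and $\cO$ so that the lemma holds for every $R_L$, and so that $\kappa_\alpha^2\ne1$ on $\cO$. Since $p\nmid N$, the test modules are Hecke sheaves with Weil structures, by Theorem~\ref{t:descent}.

\ssec{The defect}

\sssec{}
Let $\Gamma=\Ql^\times\otimes_\Z\Qb$, written additively. Denote the natural map $\Ql^\times\to\Gamma$ by $\log$. Its kernel is the group of roots of unity.

For a Frobenius module $V$ over $\F_{p^n}$, put $[V]=\frac1n\log\det(\Fr,V)$. We normalize $\log g(\theta)$ in the same way, so that neither depends on the finite field.

Let $\cF$ be a lisse Weil sheaf on a smooth geometrically connected variety. Its determinant has finite geometric order \cite[1.3.4]{De2}. So $[\cF]:=[\cF_x]$ does not depend on the point $x$. It can also be computed from the nearby cycles at a puncture of a curve.

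\sssec{}
Fix $\kappa\in\cO$ and very generic $\lambda,\lambda'$. Let $\Phi$ and $\Phi'$ be Weil structures on $I(\lambda)$ and $I(\lambda')$. For a point $x$ of $A$ with local Hecke algebra $H_J$, define the \emph{defect}
$$d_x=\sum_E\big([\Hom(E,\Phi)]-[\Hom(E,\Phi')]\big)\cdot\chi_E,$$
with $E$ as in Sect.~\ref{sss:X}. This is a class function on $W_J$ with values in $\Gamma$. It does not depend on the Weil structures of the $E$, since the two Hom spaces have the same dimension. We write $d=d_o$.

For a Hecke sheaf $M$ with a Weil structure, put
$$\cF=j_*\Hom(M,\Phi),\qquad\cF'=j_*\Hom(M,\Phi').$$
On the henselization at $x$ we have
\begin{equation}\label{e:local}
\cF=\bigoplus_Ej_*\Hom(M,E)\otimes\Hom(E,\Phi).
\end{equation}
So, if $Z$ is the stratum through $x$, then
\begin{equation}\label{e:DZ}
[\cF|_Z]-[\cF'|_Z]=\langle\chi_M,d_x\rangle_{W_J}.
\end{equation}

\sssec{}
The heart of the argument is the following relation, which is proved in Sect.~\ref{ss:global}.

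\begin{prop}\label{p:global}
Suppose that $r\ge2$. If $\cY$ is large enough, then for every test module $M$,
$$\sum_Z\chi_c(Z)\cdot\big([\cF|_Z]-[\cF'|_Z]\big)=0,$$
where $Z$ runs over the strata and $\chi_c$ is the Euler characteristic.
\end{prop}

We take $\cY$ large enough for this to apply to every $R_L$ of rank at least $2$.

\ssec{Reduction to rank one}

\sssec{}
Let $L\subset I$. The sheaf $\Phi^L$ is a direct sum indexed by the $W_L$-orbits in $W\lambda$. The summands restrict to very generic principal series on $U_L$. The same holds for $\Phi'^L$. Pair the summands of the two sheaves in any way, and let $d_i$ be the defects at the origin of these pairs. They are class functions on $W_L$.

\begin{lem}\label{l:Levi}
For every Hecke sheaf $M$ with a Weil structure,
$$\langle\chi_M,d\rangle_{W_L}=\sum_i\langle\chi_M,d_i\rangle_{W_L}.$$
\end{lem}

\begin{proof}
We may assume that $L\ne I$. Pull back $\cF$ and $\cF'$ along $s\mapsto\pi(y_L(s))$. For all but finitely many $s$ the stabilizer of $y_L(s)$ is $W_L$, and there both pullbacks are lisse. We compute $[\cF]-[\cF']$ on this curve in two ways.

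At $s=1$, formula \eqref{e:local} gives the left side. At $s=\infty$, the nearby cycles of $\cF$ are the stalk at the origin of $j_*\Hom(M^L,\Phi^L)$, by Sect.~\ref{sss:asympt}. This gives the right side.
\end{proof}

\begin{cor}\label{c:d}
If $w\in W$ and $\rk(w-1)\ge2$, then $d(w)=0$.
\end{cor}

\begin{proof}
Suppose first that $\rk(w-1)=r$. By Lemma~\ref{l:test}, there is a linear combination $M$ of test modules such that $\chi_M$ is the indicator function of the $W_a$-conjugacy class of $w$. Each conjugate of $w$ has a single fixed point in $Y_\R$, which lies in $Y$. So $\chi_M$ vanishes on $W_J$ for every face $J\ne I$.

By \eqref{e:DZ}, only the stratum $\{o\}$ contributes to Proposition~\ref{p:global}. The restriction of $\chi_M$ to $W$ is the indicator function of the $W$-conjugacy class of $w$. Hence $d(w)=0$.

In general, we may assume that $w\in W_L$ with $\rk(w-1)=|L|$. Choose $M$ in the same way. Every conjugate of $w$ that lies in $W_L$ has the same rank, so the $d_i$ vanish on it by the first case. Lemma~\ref{l:Levi} now gives $d(w)=0$.
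\end{proof}

\sssec{}
In rank one we have an Euler integral, and the required formula is classical.

\begin{lem}\label{l:rank one}
Let $R=A_1$, let $\kappa^2\ne1$, and let $\lambda$ be generic. Then $\gamma(\lambda)=c(\lambda)$.
\end{lem}

\begin{proof}
Put $x=t+t^{-1}$ and $\mu=\lambda\kappa^{-1}$. The sum
$$-\sum_z\mu^{-1}(z)\,\kappa^{-1}(1-xz+z^2)$$
is the trace function of the tame sheaf of rank two given by Gegenbauer's integral. Geometrically, that sheaf is $I(\lambda)$.

Its value at $x=2$ is the Jacobi sum $-J(\mu^{-1},\kappa^{-2})$. Substituting $z/x$ for $z$ and letting $x\to\infty$, we find that the coefficient of $\cL_\mu$ is $-J(\mu^{-1},\kappa^{-1})$. The ratio of the two is
$$\frac{g(\lambda)\,g(\kappa^2)}{g(\lambda\kappa)\,g(\kappa)}=c(\lambda).\qedhere$$
\end{proof}

\sssec{}
We can now prove Theorem~\ref{t:weak}. Take $\Phi=\Phi_\lambda$ and $\Phi'=\Phi_{\lambda'}$. For $\nu\in W\lambda$ and $\beta\in R$, put
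$$a(\nu)=\log\gamma(\nu),\qquad l_\beta(\nu)=\log g(\nu(\beta^\vee))-\log g(\nu(\beta^\vee)\kappa_\beta),\qquad S_\beta=\sum_{\nu\in W\lambda}l_\beta(\nu),$$
with $a(\nu)$ normalized as above. Note that $S_\beta$ depends only on the $W$-orbit of $\beta$. Primes will denote the same quantities for $\lambda'$.

Let $\alpha$ be a simple root, with reflection $s$, and take $L=\{\alpha\}$. Consider the summand of $\Phi^L$ with exponents $\nu$ and $s\nu$. Let $e^+$ and $e^-$ be the classes of its two eigenlines at the origin, $e^+$ being the invariant one. Lemma~\ref{l:rank one} gives
\begin{equation}\label{e:plus}
e^+=a(\nu)-l_\alpha(\nu)-C_\alpha=a(s\nu)-l_\alpha(s\nu)-C_\alpha,
\end{equation}
where $C_\alpha$ depends only on $\kappa$. Computing the determinant of the summand at the origin and at infinity gives $e^++e^-=a(\nu)+a(s\nu)$. Therefore
\begin{equation}\label{e:minus}
e^+-e^-=-l_\alpha(\nu)-l_\alpha(s\nu)-2C_\alpha.
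\end{equation}

\sssec{}
The reflection $s$ permutes $R^+\setminus\{\alpha\}$. So \eqref{e:plus} shows that
$$b=a(\nu)-\sum_{\beta>0}l_\beta(\nu)$$
does not depend on $\nu\in W\lambda$. The assertion of the theorem is that $b=b'$.

Computing $[\Phi]$ and $[\Phi']$ at infinity, we get
$$d(1)=[\Phi]-[\Phi']=|W|\,(b-b')+\sum_{\beta>0}(S_\beta-S'_\beta).$$

Apply Lemma~\ref{l:Levi} with $L=\{\alpha\}$ to the one-dimensional modules $T_s\mapsto1$ and $T_s\mapsto-\kappa_s^{-1}$, and subtract. With \eqref{e:minus}, this gives
$$d(s_\beta)=-(S_\beta-S'_\beta)$$
for simple $\beta$, and hence for all $\beta$.

By the normalization of $\Phi_\lambda$ and $\Phi_{\lambda'}$, the trivial character does not occur in $d$. By Corollary~\ref{c:d},
$$0=\sum_{w\in W}d(w)=d(1)+\sum_{\beta>0}d(s_\beta)=|W|\,(b-b').$$
This proves Theorem~\ref{t:weak}, subject to Proposition~\ref{p:global}.

\ssec{Proof of Proposition \ref{p:global}}\label{ss:global}

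\sssec{}
For each stratum $Z$, choose a smooth projective compactification $\overline Z$ with simple normal crossing boundary. For a boundary component $D$, let $D^\circ$ be the complement in $D$ of the other components. Let $\cF_D$ be the local monodromy representation of $\cF|_Z$ around $D$, and put
$$\mathfrak g(\cF_D)=\sum_\theta\log g(\theta),$$
where $\theta$ runs over its eigenvalues, with multiplicity.

Saito's formula for tame sheaves \cite[Theorem 1]{Sa}, read modulo roots of unity, says that
$$[R\Gamma_c(Z_k,\cF)]-\rk(\cF|_Z)\cdot[R\Gamma_c(Z_k,\Ql)]=\chi_c(Z)\,[\cF|_Z]-\sum_D\chi_c(D^\circ)\,\mathfrak g(\cF_D).$$

Sum this over $Z$, and subtract the same identity for $\cF'$. The ranks of $\cF$ and $\cF'$ agree on every stratum. Both sheaves have zero compactly supported cohomology on $A_k$, by Corollary~\ref{c:van}. So we are reduced to showing that
\begin{equation}\label{e:boundary}
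\sum_{Z,D}\chi_c(D^\circ)\big(\mathfrak g(\cF_D)-\mathfrak g(\cF'_D)\big)=0.
\end{equation}
The Euler characteristics and local monodromies in this sum can be computed over $\CC$.

\sssec{}
Take a punctured disc in $Z$ that is transversal to $D$, with coordinate $z$, and lift it to a multivalued map $t(z)$ into $T$. There is a unique dominant $y_D\in Y_\Q$ such that, for a suitable lift,
$$\log|t(z)|=-y_D\log|z|+O(1).$$
(Here $\log$ is the real logarithm.)

If $y_D=0$, the disc extends to $A$. The sheaves $\cF$ and $\cF'$ are isomorphic near the limit point, so $D$ contributes nothing to \eqref{e:boundary}. We group the remaining divisors according to the ray through $y_D$, and show that each ray contributes zero.

\sssec{}
Fix one of these finitely many rays, with primitive generator $y\in Y$ and stabilizer $W_L$. Choose a $W_L$-invariant character $\omega$ of $T$ with $\langle\omega,y\rangle<0$. For $D$ on the ray, the disc lies in the region \eqref{e:region}, where $\omega$ is a single-valued function. Its order of vanishing along the disc is a positive integer $m_D$. By our assumption on $p$, we have $p\nmid m_D$.

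Let $\Ind_m$ denote the direct image of local monodromy under $z\mapsto z^m$.

\begin{lem}\label{l:ACampo}
If $\cY$ is large enough, then in the Grothendieck group of representations of $\Z$,
$$\sum_{D\text{ on the ray}}\chi_c(D^\circ)\cdot\Ind_{m_D}(\cF_D)=0.$$
\end{lem}

\begin{proof}
Let $T_y$ be the toric variety obtained by adding to $T$ the limits of $t\cdot y(s)$ as $s\to\infty$. Let $\partial$ be the boundary of $A^L$ in $T_y/W_L$. The function $\omega$ extends to $T_y/W_L$, and its zero set is $\partial$. On the region \eqref{e:region}, which is a punctured neighborhood of $\partial$, the sheaf $\cF$ coincides with $\cE=\cE(M^L,\Phi^L)$.

\smallskip
\emph{Step 1: the sum is the class of $R\Gamma_c(\partial,\Psi_\omega\cE)$}, where $\Psi_\omega$ denotes nearby cycles.

We argue stratum by stratum. The reduced preimage of $Z$ in $A^L$ is finite \'etale over $Z$, and the normalization of $\overline Z$ in it is toroidal. The characters of $T$ are units on a further finite \'etale cover. So the direction in $Y_\R/W_L$ along which an arc goes to infinity is a piecewise linear function of its orders of contact with the boundary.

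After a toroidal blow-up, we therefore get a normal crossing compactification in which an open union of strata maps properly to $T_y/W_L$. The divisors over $\partial$ are of two kinds. The first kind are the lifts of the $D$ on our ray. Since \eqref{e:region} embeds into $A$, each such $D$ has exactly one lift over $\partial$, which is unramified and has the same $D^\circ$. The second kind are the exceptional divisors. Their open strata are torus bundles, so they have Euler characteristic $0$.

The claim now follows from proper base change and A'Campo's formula \cite{AC}.

\smallskip
\emph{Step 2: $R\Gamma_c(\partial,\Psi_\omega\cE)=0$.}

The sheaf $\cE$ is locally constant along the orbits of $y(\Gm)$, and $\omega$ is homogeneous of non-zero degree for this action. Hence $R\omega_!\cE$ has locally constant cohomology on $\Gm$, and its stalk is $R\Gamma_c(\partial,\Psi_\omega\cE)$. It is enough to show that
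$$R\Gamma_c(A^L,\cE\otimes\omega^*\cL)=0$$
for every local system $\cL$ of rank one on $\Gm$.

We have $\cE\otimes\omega^*\cL=\cE(M^L,\Phi^L\otimes\omega^*\cL)$. Since $r\ge2$, there is a non-zero $y'\in Y$ with $\langle\omega,y'\rangle=0$. Add its $W$-orbit to $\cY$. The exponents of $\Phi^L\otimes\omega^*\cL$ take the values $(w\lambda)(y')$ on $y'$, and the $N$-th powers of these values lie outside $\langle\kappa\rangle$. So none of these exponents is conjugate to an exponent of $M$, and Corollary~\ref{c:van} applies.
\end{proof}

\sssec{}
By the Hasse--Davenport product relation,
$$\sum_{\theta'^m=\theta}\log g(\theta')=\log g(\theta)+B_m,$$
where $B_m$ does not depend on $\theta$. Applying $\mathfrak g$ to Lemma~\ref{l:ACampo}, we obtain
$$\sum_{D\text{ on the ray}}\chi_c(D^\circ)\,\mathfrak g(\cF_D)=-\sum_{D\text{ on the ray}}\chi_c(D^\circ)\,\dim(\cF_D)\,B_{m_D}.$$
The right side is the same for $\cF$ and for $\cF'$. This proves \eqref{e:boundary}. \qed

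\end{document}
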